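# The loop space of an arbitrary polyhedral product

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit integral product decomposition of the loop space of a polyhedral product, for every simplicial complex and all pointed CW pairs. The simplicial complex enters only through finitely many finite complexes, which are built from diagonal arrangements. We also extend Dobrinskaya's description of the loop homology ring to every multiplicative homology theory, with no hypothesis on torsion. As applications, we determine which cyclic groups occur in the loop homology of a moment-angle complex, and decide when its loop space is a product of spheres and loops on spheres.

## 1. Introduction

Let $K$ be a simplicial complex on $[m]$, $m\ge2$, in which every vertex is a face. Write $K_T$ for the full subcomplex on $T$. For pointed CW pairs $(X_i,A_i)$, the polyhedral product is
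$$(X,A)^K=\Big\{x\in\prod_iX_i:\{i:x_i\notin A_i\}\in K\Big\}.$$
We write $X^K=(X,*)^K$ and $\mathcal Z_K=(D^2,S^1)^K$.

### Previous results

Dobrinskaya [D, Theorem 1.1] described the algebra $H_*(\Omega X^K)$, for simply connected $X_i$, in terms of the algebras $H_*(\Omega X_i)$ and infinitely many complements of diagonal arrangements. Her theorem requires field coefficients, or torsion-free $H_*(\Omega X_i;\mathbb Z)$. When all $X_i$ are suspensions, she also split $\Omega X^K$ stably.

Integral product decompositions have since been found for special classes of complexes. These include flag complexes and their skeleta [PT, S1, Vy], two-dimensional complexes [S2], certain pseudomanifolds [ST] and certain polyhedral joins [E].

For arbitrary $K$, the best results I know are those of Stanton and Vylegzhanin.

* In [SV1] they prove that $\Omega\mathcal Z_K$ is a product of loops on spheres after inverting finitely many primes. They deduce Anick's conjecture for $(CY,Y)^K$ with $Y_i$ finite and connected. Using work of Backelin and Berglund [B], they also compute the Poincaré series of $\Omega(X,A)^K$ over a field, in the simply connected case.
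* In [SV2] they express the algebra $H_*(\Omega X^K)$ as a colimit over the flagification of $K$, assuming that it is a free module.

### The homotopy type

For $J\subseteq[m]$ with $|J|\ge2$, let
$$D_J=\{x\in\mathbb R^J: x\text{ is non-constant on every non-face }\tau\subseteq J\text{ of }K\}.$$
For $v\in J$, let $W_{J,v}$ be the mapping cone of the inclusion
$$\{x\in D_J:x_v>\min x\}\hookrightarrow D_J,$$
and put $W_J=W_{J,\max J}$. This space has the homotopy type of a finite complex. Lemma 3.1 describes it combinatorially.

Take commuting variables $t_J$, $|J|\ge2$. For $T\subseteq[m]$ put
$$Q_T=\sum(-1)^k\,t_{J_1}\cdots t_{J_k},$$
summed over all unordered families of $k\geq 0$ pairwise disjoint subsets of $T$, each of size at least two. Put
$$p_v=1-Q_{[v]}/Q_{[v-1]}.$$
These series do not depend on $K$. We shall see that $p_v$ and $1/Q_{[m]}$ have non-negative integer coefficients. For such a series $f=\sum_a c_at^a$ and pointed spaces $M_J$, let $f\langle M\rangle$ be the wedge, over all $a$, of $c_a$ copies of $\bigwedge_JM_J^{\wedge a_J}$.

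**Theorem A.** *Let $(X_i,A_i)$ be any pointed CW pairs. Let $Y_i$ be the homotopy fibre of $A_i\to X_i$, and put $M_J=W_J\wedge\bigwedge_{i\in J}Y_i$. There are homotopy equivalences*
$$\Omega(X,A)^K\simeq\prod_{i=1}^m\Omega X_i\times\prod_{v=2}^m\Omega\Sigma\big(p_v\langle M\rangle\big),$$
$$\Sigma\big(\Omega(X,A)^K\big)_+\simeq\Sigma\Big(\prod_{i=1}^m\Omega X_i\Big)_+\wedge(1/Q_{[m]})\langle M\rangle .$$

There is no localisation, and no hypothesis on connectivity or finiteness. The second formula extends Dobrinskaya's stable splitting from suspensions to all pairs, and it holds after a single suspension.

For example, $p_2=t_{12}$ and $p_3=(t_{13}+t_{23}+t_{123})/(1-t_{12})$. If $K$ is the boundary of a simplex, then $W_{[m]}\simeq S^{m-2}$ and the other $W_J$ are contractible. This recovers Porter's decomposition of the loop space of a fat wedge.

### The ring structure

The equivalences of Theorem A are not claimed to be multiplicative. The next theorem describes the product.

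For $I=(i_1,\dots,i_m)\in\mathbb N^m$, let $\mathcal C(I)$ be the space of configurations of open subintervals of $[0,1]$, with $i_j$ intervals of colour $j$, subject to two conditions:

* intervals of the same colour are disjoint;
* the colours of the intervals through any point form a face of $K$.

Taking midpoints is a homotopy equivalence from $\mathcal C(I)$ to Dobrinskaya's configuration space $\mathbf C_K(I)$.

Put $G_j=\Omega X_j$, $G^I=\prod_jG_j^{i_j}$ and $G^{\wedge I}=\bigwedge_jG_j^{\wedge i_j}$. Running each loop during its interval defines a map
$$\theta:\mathcal C(I)\times G^I\to\Omega X^K.$$
Let $\mu_{j,k}:\mathcal C(I)\to\mathcal C(I+e_j)$ cut the $k$-th interval of colour $j$ in half. Let $\nu_{j,k}:G^{I+e_j}\to G^I$ multiply the $k$-th and $(k+1)$-st loops of colour $j$.

For a homology theory $h$, we regard $\tilde h_*(\mathcal C(I)_+\wedge G^{\wedge I'})$ as the summand of $h_*(\mathcal C(I)\times G^{I'})$ that is killed whenever one label is replaced by the base point.

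**Theorem B.** *Let the $X_i$ be simply connected, and let $h$ be any ring spectrum. Then $\theta$ induces a ring isomorphism*
$$\Big(\bigoplus_{I\in\mathbb N^m}\tilde h_*\big(\mathcal C(I)_+\wedge G^{\wedge I}\big)\Big)\Big/\!\sim\ \ \cong\ \ h_*(\Omega X^K).$$
*The product on the left is juxtaposition of configurations. The relations are*
$$(\mu_{j,k}\times1)_*z\sim(1\times\nu_{j,k})_*z,\qquad z\in\tilde h_*\big(\mathcal C(I)_+\wedge G^{\wedge(I+e_j)}\big).$$

Under Dobrinskaya's hypotheses, the Künneth theorem turns this into [D, Theorem 1.1]. Theorem B also covers integral homology with arbitrary torsion, K-theory, bordism and stable homotopy.

### Applications

A family of subsets of $J$ *connects* $J$ if the equivalence relation on $J$ generated by lying in a common member has just one class. For $J\notin K$, let $\mathcal N_J$ be the simplicial complex of those families of minimal non-faces of $K_J$ that do not connect $J$. Put $D=D_{[m]}$.

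**Corollary C.**

**(a)** *For a prime power $q$, the group $\mathbb Z/q$ is a direct summand of $H_*(\Omega\mathcal Z_K;\mathbb Z)$ if and only if it is a direct summand of $H_*(D;\mathbb Z)$. In particular, the torsion of $H_*(\Omega\mathcal Z_K;\mathbb Z)$ has finite exponent.*

**(b)** *The following are equivalent, integrally or after inverting any set of primes:*

1. *$\Omega\mathcal Z_K$ is a finite type product of spheres and loops on simply connected spheres;*
2. *$D$ is stably a wedge of spheres;*
3. *$\mathcal N_J$ is stably a wedge of spheres for every $J\notin K$, the empty space counting as $S^{-1}$.*

*They hold after inverting the torsion primes of $H_*(D;\mathbb Z)$ and the primes less than $m/2$.*

**(c)** *Let the $Y_i$ be finite complexes, connected or not. If $(CY,Y)^K$ is simply connected, then its loop space is a finite type product of loops on spheres after inverting finitely many primes. In particular, Anick's conjecture holds for all simply connected real moment-angle complexes $(D^1,S^0)^K$.*

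### Sources of ideas

The main new step is Theorem 4.2, which splits the suspended homotopy fibre of $(CY,Y)^L\to(CY,Y)^K$ for any subcomplex $L$. It is a relative form of the splitting in [BBCG].

The polynomial $Q_T$ was suggested by Berglund's formula [B] and by the Cartier–Foata inversion formula [CF]. The configurations on a half-line follow the classical method of May, Segal and McDuff, and the models in [D]. The element $e$ in Section 3 is a Dynkin element of the Tits algebra; see [AM]. Section 6 uses Beck's split coequaliser.

## 2. Preliminaries

Spaces are compactly generated, well-pointed and of CW homotopy type. We replace them by CW complexes when convenient. Homology theories are represented by spectra. Cones are reduced: $CY=[0,1]\wedge Y$, with $Y$ at height $1$. We write $\Sigma R_+$ for $\Sigma(R_+)$.

We often use that the homotopy types of $\Sigma(R\vee R')$ and $\Sigma(R\wedge R')$ depend only on those of $\Sigma R$ and $\Sigma R'$. The first lemma deals with disconnected spaces.

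**Lemma 2.1.** *Let $R,R'$ be pointed CW complexes.*

*(a) Suppose that $f:\Sigma R\to\Sigma R'$ is an isomorphism on $H_n$ for $n\ge2$, and that $H_1(\Sigma R)\cong H_1(\Sigma R')$. Then some homotopy equivalence agrees with $f$ on $H_n$ for $n\ge2$.*

*(b) $\Sigma(\Omega\Sigma R)_+\simeq\Sigma\bigvee_{n\ge0}R^{\wedge n}$.*

*Proof.* Let $R_0$ be the wedge of the components of $R$. Then $\Sigma R\simeq\Sigma(R_0\vee\pi_0R)$ is the wedge of the simply connected space $\Sigma R_0$ and some circles.

(a) The composite $\Sigma R_0\to\Sigma R\to\Sigma R'\to\Sigma R_0'$ is an equivalence by Whitehead's theorem. Wedge it with any equivalence between the two wedges of circles.

(b) For connected $R$ this is the James splitting. Otherwise $\pi_1\Sigma R$ has cardinality $\kappa=\max(\aleph_0,|\pi_0R|)$, and the universal cover of $\Sigma R$ is equivalent to a wedge of $\kappa$ copies of $\Sigma R_0$. Apply the James splitting to this cover. It shows that the left side is a wedge of $\kappa$ copies of $\Sigma R_0^{\wedge k}$ for each $k\ge0$. Expanding the powers of $R_0\vee\pi_0R$ gives the same answer on the right. ∎

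The next lemma is known; see [HST].

**Lemma 2.2.** *With $Y_i$ as in Theorem A, there is a natural equivalence*
$$\prod_i\Omega X_i\times\Omega(CY,Y)^K\to\Omega(X,A)^K.$$

*Proof.* The homotopy fibre of $(X,A)^K\to\prod X_i$ is $(PX,Y)^K$, where $PX_i$ is the based path space. Contracting paths gives natural equivalences of pairs $(CY_i,Y_i)\to(PX_i,Y_i)$. Each $X_i$ lies in $(X,A)^K$, so multiplying loops in order gives a natural homotopy section of the looped fibration. ∎

Now fix pointed CW complexes $Y_i$, and put $Z(T)=(CY,Y)^{K_T}$. This space is path-connected, since every vertex is a face. For $S\subseteq T$, replacing the coordinates in $S$ by base points gives a retraction $Z(T)\to Z(T\setminus S)$. Let $N^T_S$ be the homotopy fibre of
$$\Omega Z(T)\to\Omega Z(T\setminus S).$$
Loop multiplication gives equivalences
$$N^T_S\times\Omega Z(T\setminus S)\simeq\Omega Z(T),\tag{1}$$
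$$N^T_S\times N^{T\setminus S}_{S'}\simeq N^T_{S\sqcup S'}.\tag{2}$$
The first is the usual splitting for a retraction. The second follows from it by taking homotopy fibres over $\Omega Z(T\setminus(S\sqcup S'))$. In particular, (2) is compatible up to homotopy with the maps to $\Omega Z(T)$.

## 3. The complexes $W_J$

**Lemma 3.1.** *Let $n=|J|\ge2$ and $v\in J$.*

*(a) If $J\in K$, then $W_{J,v}$ is contractible. Otherwise it is equivalent to a finite complex of dimension at most $n-2$.*

*(b) $\Sigma W_{J,v}$ is a homotopy retract of $\Sigma(D_J)_+$, and its homotopy type is independent of $v$.*

*(c) If $J\notin K$, then $W_{J,v}$ is stably the $(n-2)$-fold suspension of the Spanier–Whitehead dual of the unreduced suspension of $\mathcal N_J$. In particular,*
$$\tilde H_k(W_J)\cong\tilde H^{\,n-3-k}(\mathcal N_J).$$

*Proof.* (a) If $J\in K$, then both $D_J=\mathbb R^J$ and $\{x_v>\min x\}$ are star-shaped about the $v$-th basis vector.

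In general, let $\Pi$ be the poset of ordered partitions of $J$ into faces of $K$, ordered by refinement. Let $\Pi_v$ consist of those whose first block does not contain $v$. Listing the level sets of $x$ in increasing order defines a map $D_J\to\Pi$. The preimage of the set of refinements of any given partition is open and convex. The preimage of $\Pi_v$ is $\{x_v>\min x\}$. McCord's theorem [Mc] therefore gives
$$D_J\simeq|\Pi|,\qquad W_{J,v}\simeq|\Pi|/|\Pi_v|.$$
If $J\notin K$, the partitions in $\Pi$ have between $2$ and $n$ blocks, so $\dim|\Pi|\le n-2$.

(b) All ordered partitions of $J$ form a monoid. The blocks of $\mathsf F\mathsf G$ are the non-empty sets $\mathsf F_a\cap\mathsf G_b$, in the lexicographic order of $(a,b)$. The identity $1$ has one block. Left multiplication is an order-preserving action on $\Pi$, so the monoid ring acts on the simplicial chains $C_*(\Pi)$. Put
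$$e=\sum_{\mathsf F}(-1)^{\ell(\mathsf F)-1}\mathsf F,$$
where $\ell$ counts blocks and $\mathsf F$ ranges over the partitions with $v$ in the last block.

Given $\emptyset\ne S\subseteq J\setminus v$, define a sign-reversing involution on the terms of $e$ as follows. Take the last block $\beta$ that meets $S$. If $\beta\subseteq S$, merge it with the next block. Otherwise split it into $(\beta\cap S\mid\beta\setminus S)$. This does not change $(S|S^c)\mathsf F$, $(S^c|S)\mathsf F$ or $\mathsf F(S|S^c)$. Hence
$$(S|S^c)\,e=(S^c|S)\,e=0,\qquad e\,(S|S^c)=0.\tag{3}$$

Let $P\subseteq C_*(\Pi)$ be the subcomplex killed by all $\mathsf G\ne1$. It does not depend on $v$. Every $\mathsf G\neq 1$ satisfies $\mathsf G=\mathsf G\cdot(\mathsf G_1|\mathsf G_1^c)$, so (3) shows that the image of $e$ lies in $P$. Clearly $e$ is the identity on $P$.

Every term $\mathsf F\ne1$ of $e$ maps $\Pi$ into $\Pi_v$, so $1-e$ has image in $C_*(\Pi_v)$. Conversely, a simplex of $\Pi_v$ is fixed by $(S|S^c)$, where $S$ is the first block of its coarsest vertex. So $e$ kills it, by (3). Thus
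$$C_*(\Pi)=P\oplus C_*(\Pi_v),$$
with projections $e$ and $1-e$.

Using the suspension coordinate to add and subtract maps, realise $1-e$ by a map $\Sigma|\Pi|_+\to\Sigma|\Pi_v|_+$. Adding the quotient map gives a homology isomorphism
$$\Sigma|\Pi|_+\to\Sigma W_{J,v}\vee\Sigma|\Pi_v|_+$$
which carries $H_*(P)$ onto the homology of the first summand. By Lemma 2.1(a), there is a homotopy equivalence with the same effect in degrees at least two. This gives the retraction.

For any $u\in J$, the resulting composite $\Sigma W_{J,v}\to\Sigma|\Pi|_+\to\Sigma W_{J,u}$ is a homology isomorphism in degrees at least two. Both ends have $H_1\cong H_0(P)$. Apply Lemma 2.1(a) again.

(c) Work in the unit sphere $S^{n-2}$ of $\mathbb R^J$ modulo constant vectors. Let $\Lambda$ be its intersection with the arrangement, and let $\Delta$ be the spherical simplex $\{x_v=\min x\}$. Then $W_{J,v}$ is equivalent to the mapping cone of
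$$S^{n-2}\setminus(\Lambda\cup\Delta)\to S^{n-2}\setminus\Lambda.$$
By Spanier–Whitehead duality for pairs in a sphere, this is stably the $(n-2)$-fold suspension of the dual of $(\Lambda\cup\Delta)/\Lambda$. That quotient is equivalent to the unreduced suspension of $\Lambda\cap\Delta$.

Cover $\Lambda\cap\Delta$ by the convex sets $\{x\in\Delta:x\text{ is constant on }\tau\}$, where $\tau$ is a minimal non-face. A family of these sets has non-empty intersection exactly when the corresponding non-faces do not connect $J$. By the nerve theorem, $\Lambda\cap\Delta\simeq\mathcal N_J$. ∎

## 4. Splitting the fibre of an inclusion

Fix $T\subseteq[m]$. Let $L\subseteq K_T$ be a subcomplex. It contains $\emptyset$ but may omit vertices. Put
$$Z_L=\Big\{z\in\prod_{i\in T}CY_i:\{i:z_i\notin Y_i\}\in L\Big\}.$$
Let $F_L$ be the space of paths in $Z(T)$ from the base point to $Z_L$. This is the homotopy fibre of $Z_L\to Z(T)$. We compare it with a space of monotone paths.

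Put $\widehat Y_i=[0,\infty)\wedge Y_i$. A non-base point $x\wedge y$ has *height* $x$, and the base point has height $0$. Let $\Phi_L\subseteq\prod_{i\in T}\widehat Y_i$ consist of the points whose heights $x_i$ satisfy the following conditions.

* **(P1)** For every non-face $\tau\subseteq T$ of $K$, either $\min_\tau x=0$ or $\max_\tau x-\min_\tau x\ge1$.
* **(P2)** The set $\{i:0<x_i<1\}$ is a face of $L$.

Triangulate $[0,\infty)^T$ by the hyperplanes $x_i\in\mathbb Z$ and $x_i-x_j\in\mathbb Z$. Setting a coordinate to zero is then a simplicial map. Together with the cells of the $Y_i$, this gives a CW structure on $\prod\widehat Y_i$. The subspaces of $\prod\widehat Y_i$ used below are subcomplexes.

Let $z-t$ be the result of replacing every height $x$ by $\max(x-t,0)$. This operation preserves (P1). Let $c(z)$ be the result of replacing every height $x$ by $\min(x,1)$. Condition (P1) implies $c(z)\in Z(T)$. As $t$ runs from $\infty$ down to $0$, the points $c(z-t)$ therefore trace a path, and we obtain a map
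$$\lambda:\Phi_L\to F_L.$$
It is continuous because heights are bounded on compact sets. The same flow contracts $\Phi_{K_T}$.

Let $\rho_i$ replace the $i$-th coordinate by the base point. These are commuting idempotent self-maps of $\Phi_L$. For any space $N$ and homology theory $h$, they define idempotents
$$\pi_S=\prod_{i\in S}(1-\rho_i)\prod_{i\in T\setminus S}\rho_i\qquad(S\subseteq T)$$
on $h_*(N\times\Phi_L)$. Here the $\rho_i$ act only on the factor $\Phi_L$. Concatenating a loop with $\lambda(z)$ gives a map $N^T_S\times\Phi_L\to F_L$.

**Proposition 4.1.** *For all $T$, $L$ and $h$, these maps induce an isomorphism*
$$\alpha_L:\bigoplus_{S\subseteq T}\pi_S\,h_*(N^T_S\times\Phi_L)\longrightarrow h_*(F_L).$$

*Proof.* We induct on $|T|$, treating all $h$ at once.

Suppose first that $L=K_T$. Then $\Phi_L$, $F_L$ and $N^T_\emptyset$ are contractible. Each $\rho_i$ is homotopic to the identity, so $\pi_S=0$ for $S\ne\emptyset$. Hence $\alpha_L$ is an isomorphism. This includes the case $T=\emptyset$.

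Every other $L$ is obtained from $K_T$ by removing non-empty maximal faces one at a time. Taking images of natural idempotents preserves long exact sequences. By the five lemma, it suffices to prove that the relative map
$$\alpha_{L,L'}:\bigoplus_S\pi_S\,h_*\big(N^T_S\times(\Phi_L,\Phi_{L'})\big)\to h_*(F_L,F_{L'})$$
is an isomorphism when $L'=L\setminus\{\sigma\}$ and $\sigma\ne\emptyset$ is maximal in $L$.

Put $U=T\setminus\sigma$ and $B=\prod_{i\in\sigma}CY_i$. Let $\partial B$ consist of the points with some coordinate in $Y_i$. Let $\Phi^U$ and $F^U$ be the spaces $\Phi$ and $F$ for the index set $U$ and the subcomplex $\{\emptyset\}$.

*Step 1: the source.* Let $\Theta\subseteq B\times\Phi^U$ be the subspace where (P1) holds, and put $\partial\Theta=\Theta\cap(\partial B\times\Phi^U)$. Then
$$\Phi_L=\Phi_{L'}\cup\Theta,\qquad\Phi_{L'}\cap\Theta=\partial\Theta.$$

All non-zero heights of a point $b\in\Phi^U$ are at least $1$. So adding $s\geq 0$ to the non-zero heights is a continuous operation $b\mapsto b+s$ on $\Phi^U$. Consider the homotopy $(a,b)\mapsto(a,b+s)$, $0\le s\le1$, of $B\times\Phi^U$. It preserves $\Theta$, and at $s=1$ its whole image lies in $\Theta$.

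To see this, consider a non-face on which all heights are positive. It cannot lie in $\sigma$. If it lies in $U$, the difference between its largest and smallest heights is unchanged. If it meets both $\sigma$ and $U$, that difference increases by $s$.

By excision, the map
$$j:(B,\partial B)\times\Phi^U\to(\Phi_L,\Phi_{L'}),\qquad j(a,b)=(a,b+1),$$
is therefore an isomorphism in every homology theory. It commutes with all $\rho_i$.

For $i\in\sigma$, the map $\rho_i$ sends $B$ into $\partial B$, so it is zero on relative homology. Thus only the sets $S=\sigma\sqcup S'$ contribute. By (2), the source of $\alpha_{L,L'}$ is
$$\bigoplus_{S'\subseteq U}\pi_{S'}\,h'_*(N^U_{S'}\times\Phi^U),\qquad\text{where } h'_*(-)=h_*\big((B,\partial B)\times N^T_\sigma\times-\big).$$

*Step 2: the target.* Put $Y^U=\prod_{i\in U}Y_i$. Then $Z_L$ is the union of the subcomplexes $Z_{L'}$ and $B\times Y^U$, which meet in $\partial B\times Y^U$. Define
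$$j':(B,\partial B)\times N^T_\sigma\times F^U\to(F_L,F_{L'})$$
as follows. The path $j'(a,\omega,\gamma)$ runs first along $\omega$, then along $\gamma$, and then along $(a-t,\gamma(1))$ as $t$ decreases from $1$ to $0$.

This is a map of fibrations over $B\times Y^U$, with target the restriction of the path fibration of $Z(T)$. It is an equivalence on each fibre, by (1) and the connectedness of $Z(U)$. By excision it identifies $h'_*(F^U)$ with $h_*(F_L,F_{L'})$.

*Step 3: comparison.* Up to reparametrisation, $\lambda(j(a,b))$ is the path $\lambda(b)$ followed by $(a-t,c(b))$, with $t$ decreasing from $1$ to $0$. So Steps 1 and 2 identify $\alpha_{L,L'}$ with the map $\alpha_{\{\emptyset\}}$ for the index set $U$ and the homology theory $h'$. Since $|U|<|T|$, this is an isomorphism. ∎

For $S\subseteq T$, let $\Phi_L(S)\subseteq\Phi_L$ be the subspace where all coordinates outside $S$ are base points. For $S\ne\emptyset$ put
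$$\widehat\Phi_{L,S}=\Phi_L(S)\Big/\bigcup_{i\in S}\Phi_L(S\setminus i).$$

**Theorem 4.2.** *There is a homotopy equivalence*
$$\Sigma F_L\simeq\bigvee_{\emptyset\ne S\subseteq T}\Sigma\,(N^T_S)_+\wedge\widehat\Phi_{L,S}.$$

*Proof.* Let $\rho$ retract a pointed CW complex $R$ onto a subcomplex. The self-map $1-\Sigma\rho$ of $\Sigma R$ is null on $\Sigma\rho R$, so it factors through a map $\Sigma(R/\rho R)\to\Sigma R$. In every homology theory, this map identifies $\tilde h_*(R/\rho R)$ with the image of $1-\rho$. The inverse identification is induced by the quotient map.

Start with $\Phi_L(S)_+$ and apply this construction successively to the $\rho_i$, $i\in S$. They commute, so they descend to the successive quotients. We obtain a map $\Sigma\widehat\Phi_{L,S}\to\Sigma(\Phi_L)_+$ which identifies $\tilde h_*(\widehat\Phi_{L,S})$ with $\pi_Sh_*(\Phi_L)$, for every $h$. Now form the composites
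$$\Sigma(N^T_S)_+\wedge\widehat\Phi_{L,S}\to\Sigma(N^T_S\times\Phi_L)_+\to\Sigma F_L.$$
The summand $S=\emptyset$ in Proposition 4.1 is the homology of the base point. So the wedge of these composites over $S\ne\emptyset$ is an integral homology isomorphism. Apply Lemma 2.1(a). ∎

## 5. Proof of Theorem A

**Lemma 5.1.** *Let $v\in T$ and $U=T\setminus v$. The homotopy fibre of $Z(T)\to Z(U)$ is equivalent to*
$$\bigvee_{v\in J\subseteq T,\ |J|\ge2}\Sigma\,M_J\wedge(N^U_{J\setminus v})_+.$$

*Proof.* Let $L=\{\sigma\subseteq U:\sigma\cup v\in K\}$, and apply Section 4 with index set $U$. We use the standard decomposition along a link (compare [GT]):
$$Z(T)=(Z(U)\times Y_v)\cup(Z_L\times CY_v).$$
Its homotopy fibre over $Z(U)$ is
$$(PZ(U)\times Y_v)\cup(F_L\times CY_v)\simeq F_L*Y_v\simeq\Sigma F_L\wedge Y_v.$$
By Theorem 4.2 and Lemma 3.1(b), it remains to prove that
$$\widehat\Phi_{L,S}\simeq W_{J,v}\wedge\bigwedge_{i\in S}Y_i,\qquad J=S\cup v.\tag{4}$$

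Let $\bar D$ be the set of $x\in\mathbb R^J$ such that $x_v=0$ and $\max_\tau x-\min_\tau x\ge1$ for every non-face $\tau\subseteq J$. Let
$$D'=\{x\in D_J:x_i\le x_v\text{ for some }i\in S\}.$$

Consider a vector of positive heights $(x_i)_{i\in S}$, and put $x_v=0$. Condition (P1) gives the inequalities defining $\bar D$ for the non-faces that avoid $v$. Condition (P2) gives them for the non-faces that contain $v$. Hence
$$\widehat\Phi_{L,S}\cong\big(\bar D/(\bar D\cap D')\big)\wedge\bigwedge_{i\in S}Y_i.$$

For $x\in D_J$, let $\delta(x)>0$ be the minimum of $1$ and the numbers $\max_\tau x-\min_\tau x$ over non-faces $\tau\subseteq J$. Translating so that $x_v=0$, and dilating by $1/\delta(x)$, deforms $(D_J,D')$ onto $(\bar D,\bar D\cap D')$.

Finally, increase $x_v$ gradually by $\delta(x)/2$. This homotopy preserves both $D'$ and its subspace $\{x\in D_J:x_v>\min x\}$, and it carries the former into the latter. So the inclusion between them is an equivalence. This proves (4). ∎

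*Proof of Theorem A.* For $S\subseteq T$ put $q^T_S=Q_{T\setminus S}/Q_T$. We prove by induction on $|T|$ that $q^T_S$ has non-negative coefficients and that
$$\Sigma(N^T_S)_+\simeq\Sigma\,q^T_S\langle M\rangle.\tag{5}$$

This is clear if $S=\emptyset$. Otherwise choose $v\in S$ and put $U=T\setminus v$. A family of disjoint sets has at most one member containing $v$, so
$$Q_T=Q_U-\sum_{v\in J\subseteq T,\ |J|\ge 2}t_J\,Q_{T\setminus J}.$$
Therefore
$$p:=1-Q_T/Q_U=\sum_{v\in J\subseteq T,\ |J|\ge 2}t_J\,q^U_{J\setminus v}.$$
By induction $p$ has non-negative coefficients, and Lemma 5.1 gives
$$N^T_{\{v\}}\simeq\Omega\Sigma\,p\langle M\rangle.\tag{6}$$
By Lemma 2.1(b),
$$\Sigma(N^T_{\{v\}})_+\simeq\Sigma\,(1-p)^{-1}\langle M\rangle.$$
Now $N^T_S\simeq N^T_{\{v\}}\times N^U_{S\setminus v}$ by (2), and $q^T_S=(1-p)^{-1}q^U_{S\setminus v}$. This proves (5) and the non-negativity.

By (1), and since $Z([1])=CY_1$ is contractible,
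$$\Omega Z([m])\simeq\prod_{v=2}^mN^{[v]}_{\{v\}}.$$
The first formula of Theorem A now follows from (6) and Lemma 2.2. The second follows from Lemma 2.2 and (5) with $S=T=[m]$. ∎

## 6. Proof of Theorem B

We need Dobrinskaya's stable splitting [D, §6] with the map specified. We include a proof.

**Lemma 6.1.** *If the $Y_j$ are connected, then $\theta$ and the inclusions $Y_j\to\Omega\Sigma Y_j$ induce an isomorphism*
$$\bigoplus_I\tilde h_*\big(\mathcal C(I)_+\wedge Y^{\wedge I}\big)\to h_*\big(\Omega(\Sigma Y)^K\big).$$

*Proof.* Put $X_j=\Sigma Y_j$. Let $\mathcal E$ be the space of finite configurations of particles in $[0,\infty)$, each with a colour $j$ and a label in $Y_j$. A particle is deleted when it reaches $0$ or its label is the base point. We require configurations to be *admissible*: in every open interval of length one, the particles have distinct colours, and these colours form a face. As in Section 4, $\mathcal E$ is a CW complex.

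Recording the particles in $(0,1)$ defines a map $c:\mathcal E\to X^K$. Translation to the left contracts $\mathcal E$ and, as before, gives a map $\lambda$ from $\mathcal E$ to the based path space of $X^K$. For $L\subseteq K$, let $\mathcal E_L=c^{-1}(X^L)$, and let $\mathcal F_L$ be the space of based paths ending in $X^L$. Let $R_L$ be the algebraic mapping cone of $\lambda:\mathcal E_L\to\mathcal F_L$ on singular chains. We use the subscript $0$ for $L=\{\emptyset\}$, so $\mathcal F_0=\Omega X^K$.

Let $L'=L\setminus\{\sigma\}$ and $B=\prod_{j\in\sigma}CY_j$ be as in Proposition 4.1. Regard a point of $B$ as a configuration in $[0,1]$. Let $\Theta\subseteq B\times\mathcal E_0$ consist of the pairs whose union is admissible. Then $\mathcal E_L$ is obtained from $\mathcal E_{L'}$ by attaching $\Theta$ along its part over $\partial B$. The homotopy $(a,b+s)$ again preserves $\Theta$ and ends in it. So $(a,b)\mapsto a\cup(b+1)$ is a homology isomorphism
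$$(B,\partial B)\times\mathcal E_0\to(\mathcal E_L,\mathcal E_{L'}).$$

Also $X^L=X^{L'}\cup_{\partial B}B$. Following a loop by the path $a-t$ trivialises the path fibration over $B$. This gives a homology isomorphism
$$(B,\partial B)\times\mathcal F_0\to(\mathcal F_L,\mathcal F_{L'}).$$
The two maps commute with $\lambda$ up to reparametrisation. Hence
$$R_L/R_{L'}\simeq\tilde C_*(B/\partial B)\otimes R_0.$$

Suppose that $R_0$ has non-zero homology, first occurring in degree $n$. The space $B/\partial B=\bigwedge_{j\in\sigma}\Sigma Y_j$ is simply connected. So each $R_L/R_{L'}$ has no homology in degrees at most $n+1$, and $H_n(R_K)\cong H_n(R_0)\ne0$. This is impossible, because $\mathcal E_K$ and $\mathcal F_K$ are contractible. Thus $\lambda:\mathcal E_0\to\Omega X^K$ is an integral homology isomorphism, and hence an $h_*$-isomorphism.

Let $\mathcal P(I)$ be the space of unlabelled admissible configurations in $[1,\infty)$ with $i_j$ particles of colour $j$. Filter $\mathcal E_0$ by the number of particles. The $n$-th quotient is $\bigvee_{|I|=n}\mathcal P(I)_+\wedge Y^{\wedge I}$. The maps $\mathcal P(I)\times Y^I\to\mathcal E_0$ split these quotients in $h_*$. So they induce an isomorphism
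$$\bigoplus_I\tilde h_*\big(\mathcal P(I)_+\wedge Y^{\wedge I}\big)\cong h_*(\mathcal E_0).$$

Finally, replace a particle at $x$ by the interval $(x-1,x)$, and rescale $[0,\max x]$ onto $[0,1]$, reversing orientation. This is an equivalence $\mathcal P(I)\to\mathcal C(I)$, as one sees by comparing both spaces with $\mathbf C_K(I)$. It carries $\lambda$ to $\theta$, up to reparametrisation. ∎

*Proof of Theorem B.* Write $\mathcal T(X)$ for the left side, as a quotient of graded groups, and put $\Psi(X)=h_*(\Omega X^K)$. We have
$$\theta\circ(\mu_{j,k}\times1)=\theta\circ(1\times\nu_{j,k}),$$
so $\theta$ induces a natural map $\theta_X:\mathcal T(X)\to\Psi(X)$. Moreover, $\theta$ takes juxtaposition to loop multiplication. It therefore suffices to show that $\theta_X$ is bijective. This also shows that the relations span an ideal.

*Suspensions.* Let $X_j=\Sigma Y_j$ with $Y_j$ connected. By Lemma 6.1, the composite
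$$\bigoplus_I\tilde h_*\big(\mathcal C(I)_+\wedge Y^{\wedge I}\big)\to\mathcal T(X)\to\Psi(X)$$
is bijective. We show that the first map is onto.

By the James splitting, iterated loop products give a stable equivalence $\bigvee_{n\ge1}Y_j^{\wedge n}\to G_j$. So every class in $\tilde h_*(\mathcal C(I)_+\wedge G^{\wedge I})$ is a sum of classes $(1\times\nu)_*z$. Here $\nu$ is a composite of maps $\nu_{j,k}$, and $z$ comes from some $\tilde h_*(\mathcal C(I)_+\wedge Y^{\wedge I'})$. Applying the relations one at a time replaces this class by $(\mu\times1)_*z$, where $\mu$ is a composite of maps $\mu_{j,k}$. That class comes from $\tilde h_*(\mathcal C(I')_+\wedge Y^{\wedge I'})$. Hence $\theta_X$ is bijective.

*The general case.* Put $X'=\Sigma\Omega X$ and $X''=\Sigma\Omega\Sigma\Omega X$, in each coordinate. Both consist of suspensions of connected spaces. The evaluation maps give a diagram
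$$X''\ \overset{d_0,\,d_1}{\rightrightarrows}\ X'\ \xrightarrow{\ \epsilon\ }\ X,\qquad\epsilon d_0=\epsilon d_1.$$
After applying $\Omega$, this is a split coequaliser of pointed spaces. It is split by the unit maps $\Omega X\to\Omega X'$ and $\Omega X'\to\Omega X''$.

By Lemma 2.2, there is a natural isomorphism
$$\Psi(X)\cong h_*\Big(\prod_jG_j\times\Omega(CG,G)^K\Big).$$
The right side is a functor of the underlying *pointed spaces* $G_j=\Omega X_j$. Every functor preserves split coequalisers, so
$$\Psi(X'')\xrightarrow{\,d_0-d_1\,}\Psi(X')\xrightarrow{\ \epsilon\ }\Psi(X)\to0$$
is exact. Since $\theta_{X'}$ is onto, so is $\theta_X$.

The map $\mathcal T(X')\to\mathcal T(X)$ is onto, because $\Omega\epsilon$ has a section. Let $a\in\ker\theta_X$, and lift it to $a'\in\mathcal T(X')$. By exactness and the bijectivity of $\theta_{X'}$ and $\theta_{X''}$, we have $a'=(d_0-d_1)a''$ for some $a''\in\mathcal T(X'')$. Hence $a=\epsilon(d_0-d_1)a''=0$. ∎

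## 7. Proof of Corollary C

For (a) and (b), take $Y_i=S^1$. Then $Z([m])=\mathcal Z_K$ and $M_J=\Sigma^{|J|}W_J$. We use three facts about suspension spectra.

**(i)** $(\Omega\mathcal Z_K)_+$ is a wedge of suspensions of smash products of the $W_J$. This is Theorem A.

**(ii)** Each $W_J$ is a retract of $D_+$. Indeed, the projection $D\to D_J$ has the section given by $x_i=\max_Jx+i$ for $i\notin J$. Now use Lemma 3.1(b).

**(iii)** $\Sigma^mD_+$ is a retract of a finite wedge of suspensions of $(\Omega\mathcal Z_K)_+$. To see this, apply Theorem 4.2 with $S=T=[m]$ and $L=\{\emptyset\}$. Translation and dilation show that $\widehat\Phi_{L,S}\simeq\Sigma^mD_+$. The inclusion $(S^1)^m\to\mathcal Z_K$ is null-homotopic, since we can contract one coordinate at a time. So $F_L\simeq(S^1)^m\times\Omega\mathcal Z_K$.

*Proof of (a).* Tensor and torsion products of groups $\mathbb Z$ and $\mathbb Z/q$, with $q$ ranging over a set of prime powers, produce no new non-zero cyclic groups. The claim follows from (i)–(iii) and the Künneth theorem.

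*Proof of (b).* Work over the chosen localisation of $\mathbb Z$. A bounded below spectrum of finite type is a wedge of spheres exactly when its homology is free and its Hurewicz map is onto. This property passes to retracts.

By the James splitting and (iii), condition 1 implies condition 2. By (ii), condition 2 implies that every $W_J$ is stably a wedge of spheres. By Lemma 3.1, this is equivalent to condition 3.

Assume condition 3, and put $n=|J|$. The complex $\Sigma M_J=\Sigma^{n+1}W_J$ is $n$-connected and has dimension at most $2n-1$. By Freudenthal's theorem its unstable Hurewicz map is onto, so it is a wedge of spheres. Hence each $\Sigma p_v\langle M\rangle$ is a finite type wedge of simply connected spheres. Theorem A and the Hilton–Milnor theorem give condition 1.

Now invert the primes named in (b). By (ii) and Lemma 3.1(a), each $W_J$ is stably a wedge of copies of $S^0$ and a complex with free homology in degrees $1,\dots,m-2$. In a minimal stable cell structure, the attaching maps lie in stems $1,\dots,m-4$. The first $p$-torsion in the stable stems occurs in stem $2p-3$, so these groups vanish when $2p\ge m$. Thus condition 3 holds.

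*Proof of (c).* Each $M_J$ is a wedge summand of $p_{\max J}\langle M\rangle$. If $(CY,Y)^K$ is simply connected, Theorem A therefore shows that every $M_J$ is connected. So $\Sigma M_J$ is a simply connected finite suspension, and it admits a rational equivalence from a finite wedge of spheres. This map is an equivalence after inverting finitely many primes.

There are only finitely many $J$. Hence one finite set of primes makes every $\Sigma p_v\langle M\rangle$ a finite type wedge of spheres. Apply Theorem A and the Hilton–Milnor theorem. ∎
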